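\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calA{\mathcal A}
\def\calE{\mathcal E}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calO{\mathcal O}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\Vol{\operatorname{Vol}}
\def\hgt{\operatorname{ht}}
\def\ad{\operatorname{ad}}
\def\vphi{\varphi}
\def\s{\sigma}
\def\a{\alpha}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\hS{\widehat S}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{The Habiro ring detects the skeins of long Dehn surgeries}
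\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and L\^e mapped the Kauffman bracket skein module of an integer
homology sphere to the Habiro ring, and asked whether the map is injective for
hyperbolic manifolds. We determine its kernel for the $1/b$ surgeries, with $b$
large and divisible, on any hyperbolic knot whose irreducible characters form a
single curve. The kernel is the smallest possible one, and the rank of the image
is at least the number of $\SL_2(\BC)$-characters. For hyperbolic two-bridge knots
of prime determinant, and for hyperbolic twist knots, the map of these surgeries
is injective over $\BQ(q^{1/4})$, and the rank is the one predicted by the Quantum
Modularity Conjecture.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section{Introduction}

\subsection{Skeins, characters and the Habiro ring}

We compare three objects attached to an integer homology 3-sphere $M$:
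\begin{itemize}
\item[(a)] the Kauffman bracket skein module $S(M)$,
\item[(b)] the set $X_M$ of $\SL_2(\BC)$-characters of $\pi_1(M)$,
\item[(c)] the span $V_M$ of the unified WRT invariants of all links in $M$.
\end{itemize}
We write $A=q^{1/4}$ and take coefficients in $R=\BQ[A^{\pm1}]$.

Garoufalidis and L\^e~\cite{GL} related (a) and (c) by a linear map
\[
\vphi=\vphi_M: S(M)\longrightarrow \widehat{\BZ[q]}\otimes_{\BZ[q]}R
\]
with image $V_M$, whose rank is finite by~\cite{GJS}. They were guided by the
Quantum Modularity Conjecture~\cite{GZ}. In it, $V_M$ is spanned by the top row of
a matrix which should be indexed by $X_M$ when $X_M$ is finite and reduced. They
asked whether $\vphi_M$ is injective for hyperbolic $M$, and how elements of the
Habiro ring can be proved linearly independent~\cite[Questions 1.2 and 1.4]{GL}.

The difficulty is that $\vphi$ at $A=-1$ is evaluation at the trivial character.
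The other characters have to be found in asymptotics, and along
$q=e^{2\pi i/r}$ only the unitary ones are visible. To our knowledge, injectivity
over $\BQ(A)$ was known for one hyperbolic manifold up to orientation, the $-1/2$
surgery on the figure-eight knot. There Wheeler~\cite{Wh} showed that $V_M$ has
rank $8$, which is the rank of $S(M)$ by Detcherry--Kalfagianni--Sikora~\cite{DKS}.
The analogous evaluation map of Gilmer--Masbaum~\cite{GM} for general closed
manifolds need not be injective~\cite{Ki1}.

\subsection{Our results}

Let $K\subset S^3$ be a hyperbolic knot with exterior $E$, meridian $\mu$ and
longitude $\lambda$. Let $Y\subset X_E$ be the closure of the set of irreducible
characters. A component of $Y$ is canonical if it contains a lift of the holonomy.
We assume:
\begin{itemize}
\item[(I)] $Y$ is irreducible over $\BQ$, and its canonical components are
invariant under complex conjugation.
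\end{itemize}
This holds whenever $Y$ is irreducible over $\BC$. Examples are the hyperbolic
double twist knots $J(k,l)$ with $k\ne l$, which include the hyperbolic twist
knots~\cite{MPL}, and the hyperbolic $(-2,3,n)$ pretzel knots with
$3\nmid n$~\cite{Ma}. It also holds for all hyperbolic two-bridge knots of prime
determinant; see Section~\ref{sub.2b}.

Let $M_b$ be the filling of $E$ along $\mu\lambda^b$. Its core is isotopic to
$\lambda$. We write $\lambda^m\in S(M_b)$ for the $m$-th parallel of the core, and
$V_{M_b,\lambda}\subset V_{M_b}$ for the span of the $\vphi(\lambda^m)$. Let $t_b$
be the number of nontrivial characters of $M_b$ for which the core has image of
finite order. Throughout, ``$b$ large'' means $|b|\ge b_0(K)$. For large $b$, we
will see that
\[
|X_{M_b}|=a_K|b|+O(1),\qquad t_b=O(1),\qquad t_b=0 \ \text{ if } N_K\mid b,
\]
with positive constants $a_K$ and $N_K$.

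\begin{theorem}
\label{thm.1}
Let $K$ satisfy \textup{(I)} and let $b$ be large. Then
\be
\label{rank}
\rank V_{M_b}\ \ge\ \rank V_{M_b,\lambda}\ \ge\ |X_{M_b}|-t_b .
\ee
If $t_b=0$, then the elements $\vphi(\lambda^m)$ for $0\le m<|X_{M_b}|$ are
linearly independent over $R$, and
\be
\label{kernel}
\ker\vphi_{M_b}=\bigcap_{k\ge0}(A+1)^kS(M_b).
\ee
\end{theorem}

Every linear map to $\widehat{\BZ[q]}\otimes R$ kills the right side
of~\eqref{kernel}, so no such map has a smaller kernel than $\vphi$. In particular,
$\vphi(L)$ determines the trace function of a knot $L\subset M_b$ at every
character, unitary or not. It therefore determines the complex length of the
geodesic homotopic to $L$.

\begin{theorem}
\label{thm.2}
Let $K$ be a two-bridge knot satisfying \textup{(I)}, and let $b$ be large with
$t_b=0$. Then $\vphi_{M_b}$ is injective over $\BQ(A)$, and
\[
\rank S(M_b)=\rank V_{M_b}=\rank V_{M_b,\lambda}=|X_{M_b}|.
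\]
For the figure-eight knot this holds for every large $b$, and the rank is $4|b|$.
\end{theorem}

Thus, over $\BQ(A)$, the injectivity question has a positive answer for infinitely
many hyperbolic surgeries on each of infinitely many knots. We do not treat
arbitrary hyperbolic homology spheres or torsion in the skein module, and our proof
gives no explicit value of $b_0(K)$.

The proof runs as follows. Along $q=e^{2\pi i/r}$, the WRT invariant of $M_b$ is a
sum of oscillating terms indexed by characters. Their amplitudes involve finitely
many unknown sequences. These do not depend on $b$, so they can be eliminated. By
equidistribution of points of small height, each relevant Galois orbit of characters
contributes many terms. By the Pila--Wilkie theorem, the frequency of one of these
terms is shared with no other. A linear relation in the Habiro ring must then hold
at that character, and hence on its whole orbit.

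Several ingredients have precedents. The microlocal study of knot states is due to
Charles--March\'e~\cite{CM}, who proved Witten's asymptotic conjecture for fillings
of the figure-eight knot. The use of adapted pants decompositions for such
asymptotics was proposed by Detcherry; see~\cite{De1,DLS}. Heights of Dehn filling
points are used in~\cite{GJ}, and Jeon and Oh~\cite{JO} applied the Pila--Wilkie
theorem to fillings of equal volume. Lemma~\ref{lem.vol} adapts an argument of
Dunfield~\cite{Du}, and Section~\ref{sub.2b} builds on~\cite{De2,Ki2}.

\section{Basics}

In this section we collect facts about characters, TQFT and semiclassical
analysis. Put $h=A+1$. For any $M$, the ring $\calO(M)=S(M)/hS(M)$ is the coordinate
ring of the character scheme over $\BQ$, a knot corresponding to minus its
trace~\cite{Bu,PS}. We write $s(\s)$ for the value of a skein $s$ at a character
$\s$.

\subsection{The character curve}
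\label{sub.curve}

Let $\widetilde Y$ be the curve of pairs consisting of a character in $Y$ and
simultaneous eigenvalues $(x,y)$ of $(\mu,\lambda)$. Let $C\subset(\BC^*)^2$ be the
closure of its image, and put $L_b=\{xy^b=1\}$. A non-torsion point lies on at most
one $L_b$.

At the holonomy, the character scheme is a smooth curve with local coordinate
$\tr\mu$, and $d\log y/d\log x$ is the cusp shape, which is not real~\cite{NZ}. By
(I), all components of $Y$ are Galois conjugate. Hence the scheme is generically
reduced along $Y$, and each component of $Y$ has irreducible preimage in
$\widetilde Y$. Moreover, each component of $C$ is invariant under inversion and is
not a coset of a subtorus.

\begin{lemma}
\label{lem.vol}
Let $c$ be a torsion point of some $L_b$. Let
$Z\subset\widetilde Y\times\widetilde Y$ be an irreducible curve on which
$(x',y')=c\cdot(x,y)$. Then $c=1$ and $Z$ lies in the diagonal.
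\end{lemma}

\begin{proof}
The point $c$ and its conjugates lie on $L_b$ for infinitely many $b$. For
infinitely many of these, the holonomy of $M_b$ gives distinct points $P_b$ on one
canonical component of $\widetilde Y$. By (I), this component also contains
$\overline{P_b}$. After a Galois conjugation, we may assume that the first
projection of $Z$ dominates it.

We use the volume of representations; see~\cite{CCGLS} and~\cite[\S2.5, \S6]{Du}.
Its differential is a fixed multiple of $\log|y|\,d\arg x-\log|x|\,d\arg y$. On
representations of $\pi_1(M_b)$ we have $|\Vol|\le\Vol(M_b)$, and the extreme values
occur only at the holonomy and its complex conjugate. (The holonomy has a unique
lift since $H_1(M_b)=0$.)

The differential is invariant under $c$, so $\Vol(P')-\Vol(P)$ is a constant on $Z$
minus a finite set. For almost all of our $b$, there are points $(P_b,P'_b)$ and
$(\overline{P_b},P''_b)$ in this part of $Z$. Both $P'_b$ and $P''_b$ lie over $L_b$
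and have $|y|\ne1$, so they give characters of $M_b$. Hence the constant is both
$\le0$ and $\ge0$. So $P'_b$ and $P_b$ have the same character, and
$c\cdot(x,y)=(x,y)^{\pm1}$. As $|y|\ne1$, we get $c=1$ and $P_b'=P_b$.
\end{proof}

Taking $c=1$ shows that $\widetilde Y\to C$ is birational. The reducible characters
have $y=1$. Hence there are $D,F\in\calO(T^2)=\BQ[x^{\pm1},y^{\pm1}]^{\BZ/2}$ with
\be
\label{DF}
\calO(E)[D^{-1}]=\calO(T^2)[D^{-1}]/(F).
\ee
Here $D$ vanishes on $y=\pm1$ but on no component of $C$, and $dF\ne0$ on
$C\cap\{D\ne0\}$.

Choose a finite set $B\subset C$, containing the zeros of $D$ on $C$, such that the
part of $C\setminus B$ in the unit torus is a finite disjoint union of real-analytic
graphs
\[
\a:\qquad x=e^{i\xi_\a(\eta)},\qquad y=e^{i\eta}
\]
over open intervals. By an \emph{arc} we mean one of these graphs whose interval lies
in $(0,\pi)$. Fix a primitive $S_\a$ of each $\xi_\a$.

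Call a character of $M_b$ \emph{generic} if $y$ is not a root of unity. Let $\hgt$
denote the absolute logarithmic height.

\begin{lemma}
\label{lem.chars}
Let $b$ be large.
\begin{itemize}
\item[(a)] The generic characters correspond bijectively to the inverse pairs of
non-torsion points of $C\cap L_b$. These points avoid $B$, are transverse
intersections, and have $\hgt(y)=O(1/|b|)$.
\item[(b)] The trivial and the generic characters are reduced points of $X_{M_b}$.
The function $\lambda$ separates each of them from all other characters.
\item[(c)] There are $t_b=O(1)$ remaining characters, and $t_b=0$ if $N_K\mid b$.
Moreover $|X_{M_b}|=a_K|b|+O(1)$, where $2a_K$ is the $x$-degree of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\pi_1(M_b)$ is perfect, its nontrivial representations are irreducible. They
send the normal generator $\mu$ to a non-central element. If $y=\pm1$ then $x=\pm1$.
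There are finitely many such characters in $Y$. For each of them $\mu$ is parabolic,
so $\mu\lambda^b=1$ for at most one $b$. Thus $y\ne\pm1$ for every nontrivial
character, once $b$ is large.

(a) For large $b$, the group $L_b$ contains no non-torsion point of $B$, and
\eqref{DF} gives the bijection. On $C$, the height of any fixed rational function is
$O(1+\hgt(y))$. As $\hgt(x)=|b|\hgt(y)$ on $L_b$, we get $\hgt(y)=O(1/|b|)$. At a
tangency, $d\log x/d\log y$ would equal $-b$, whose height is too large.

(b) Near a generic character, the relation $\tr\mu\lambda^{b+1}=\tr\lambda$ generates
the ideal $(xy^b-1)$. So the character is reduced by~\eqref{DF} and (a). The trivial
character is reduced since $H^1(M_b;\BC)=0$. On $L_b$, the value $y$ determines $x$,
which gives the separation.

(c) The curve $C$ has finitely many torsion points~\cite{La}. Let $N_K$ be a common
multiple of their orders. If $N_K\mid b$, a torsion point of $C\cap L_b$ has $x=1$.
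Together with $y\ne\pm1$, this forces $\mu$ to have trivial image. Finally,
substitute $x=y^{-b}$ in the equation of $C$. The result has $2a_K|b|+O(1)$ nonzero
roots, and their multiplicities are bounded by the number of its monomials.
\end{proof}

\subsection{The WRT invariant}
\label{sub.WRT}

Fix a tunnel system for $K$. It gives Heegaard splittings $M_b=H\cup_\Sigma H'_b$,
where $H'_b$ is the filling torus together with the tunnels. The handlebody $H$ does
not depend on $b$, and $\lambda$ is a simple curve on $\Sigma$. Let $\calA$ be the
skein algebra of $\Sigma$, which is commutative modulo $h$. Attaching the 2-handles
gives
\[
S(M_b)=\calA/(I+I'),
\]
where the left ideal $I$ and the right ideal $I'$ are the kernels of the maps to
$S(H)$ and $S(H'_b)$. The algebra $\calA$ also surjects onto $S(E)$.

For $r\ge3$, put $\hbar=\pi/r$ and $A=-e^{i\hbar/2}$. The TQFT of~\cite{BHMV} gives a
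Hilbert space $\calH_r(\Sigma)$ on which $t\in\calA$ acts by an operator $T_t$. Simple
curves act by self-adjoint operators of norm at most $2$, so $\|T_t\|=O(1)$. Let $v$
and $w$ be the vectors of $H$ and $H'_b$, scaled to length one, and put
\[
\ell(t)=\la T_tv,w\ra .
\]
Up to a nonzero factor independent of $t$, this is the $\SU(2)$ WRT invariant of
$(M_b,t)$, which is the value of $\vphi(t)$ at $A$~\cite[Lem.~2.2, Rem.~2.5]{GL}. Hence
\be
\label{factor}
\vphi(t)=0\quad\Longrightarrow\quad\ell(t)=0\ \text{ for all } r.
\ee

The space $\calH_r(T^2)$ consists of the odd functions on $\BZ/2r$. The curve
$\mu^j\lambda^k$ acts by $-(W_{j,k}+W_{-j,-k})$, where
\[
(W_{j,k}u)(n)=e^{i\hbar k(n+j/2)}u(n+j);
\]
see~\cite{FG,CM}. (The opposite orientation convention only exchanges $b$ and $-b$.)
Coloring the tunnels trivially embeds $\calH_r(T^2)$ isometrically in
$\calH_r(\Sigma)$, compatibly with $T_\lambda$. Let $u_t$ be the orthogonal projection
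of $T_tv$ to this subspace. It is $O(1)$, it does not depend on $b$, and $t\mapsto u_t$
is a map on $S(E)$ which commutes with the peripheral action.

The vector $w$ lies in $\calH_r(T^2)$, where it spans the eigenspace of $\mu\lambda^b$
for $-2\cos\hbar$. Adjusting its phase, we obtain
\be
\label{gauss}
\ell(t)=\sqrt{2/r}\,\sum_{0<n<r}e^{i\hbar bn^2/2}\sin(\hbar n)\,u_t(n).
\ee

\subsection{Semiclassical analysis}
\label{sub.sc}

A sequence indexed by $r$ is \emph{moderate} if it is $O(\hbar^{-N})$ for some $N$,
and \emph{negligible} if it is $O(\hbar^N)$ for all $N$. Let $\calK$ be the ring of
moderate complex sequences modulo negligible ones. By Borel's lemma, asymptotic series
can be summed in $\calK$. So $\calK$ contains $\BC((\hbar))$, and hence $\BQ((h))$
through $h=1-e^{i\hbar/2}$. We will use the subring
\be
\label{calE}
\calE=\bigoplus_{\theta\in\BR/2\pi^2\BZ}e^{i\theta/\hbar}\,\BC((\hbar))\subset\calK .
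\ee
The sum is direct because a nonzero trigonometric sum in $r$ has positive mean square.
We call the $\theta$ that occur in an element its \emph{frequencies}.

Regard a function of $n$ in a translate of a lattice $\Lambda\subset\BR^d$ as a
function of $\tau=\hbar n$. Finite sums of shifts, with coefficients smooth in
$(\tau,\hbar)$, are then semiclassical pseudodifferential operators on the phase space
$\BR^d\times(\BR^d/2\pi\Lambda^*)$. For $\calH_r(T^2)$ the position is $\eta=\hbar n$,
and the phase space is the unit torus in $(x,y)$. The principal symbol of a peripheral
skein is its image in $\calO(T^2)$.

We use three standard facts; see~\cite{GS}, and~\cite{CM} for their use in TQFT. All
symbols have expansions in powers of $\hbar$, and all identities are microlocal.
\begin{itemize}
\item[(S1)] An operator is invertible where its principal symbol is nonzero.
\item[(S2)] Let $\mathcal L$ be a Lagrangian germ or, if $d=1$, a graph over an
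interval. Suppose that the principal symbols of $P_1,\dots,P_d$ generate its ideal. If
$u$ is moderate and all $P_iu$ are negligible near $\mathcal L$, then $u=c\,e$ near
$\mathcal L$. Here $c\in\calK$, and $e$ is a Lagrangian state with nowhere vanishing
principal amplitude. On the graph of $dS$, this means
$e=e^{iS/\hbar}(a_0+a_1\hbar+\cdots)$ with $a_0$ nowhere zero.
\item[(S3)] Let the Lagrangians of two such states $e,e'$ meet transversally at $z$,
and let $\chi$ be a microlocal cutoff to a small neighborhood of $z$. For $P$ with
principal symbol $P_0$,
\[
\la\chi Pe,e'\ra\in\gamma\,\hbar^me^{i\theta/\hbar}\big(P_0(z)+\hbar\,\BC[[\hbar]]\big),
\]
where $\gamma\ne0$, $m$ and $\theta\in\BR$ do not depend on $P$. The last factor is
$O(\hbar^k)$ if $P$ has $2k$ factors whose principal symbols vanish at $z$.
\end{itemize}
Fact (S3) is stationary phase. For (S2), a Fourier integral operator moves $\mathcal L$
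to the zero section. Division of symbols then turns the equations into
$\partial_iu=a_i(\tau,\hbar)u$, and one integrates these along rays.

\section{The contribution of a character}

In this section we split $\ell$ according to the characters of $M_b$, and we compute
the parts that belong to generic characters. Scalars are extended to $\BC$ where
needed.

\subsection{Localization}

Put $J=I+I'+h\calA$. This is a two-sided ideal, and $\calA/J=\calO(M_b)$. The next
lemma holds for any Heegaard splitting of a closed manifold.

\begin{lemma}
\label{lem.loc}
Let $t\in J^{2k}$.
\begin{itemize}
\item[(a)] We have $t\in I+I'+h^k\calA$.
\item[(b)] If $a\in\calA$ has $T_a$ self-adjoint and $f$ is smooth, then
$\la f(T_a)T_tv,w\ra=O(\hbar^k)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. We may take $t=jt'$, with $t'\in J^{2k-1}$ and $j$ in
$h\calA$, $I$ or $I'$. In the first case $t\in hJ^{2k-2}$. In the second,
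$t=t'j+[j,t']\in I+hJ^{2k-2}$. The induction hypothesis settles both cases.

In the third case (a) is clear. Since $T_j^*w=0$, the quantity in (b) equals
$\la[f(T_a),T_j]T_{t'}v,w\ra$. We may assume that $f$ has compact support. Fourier
inversion and Taylor's formula give
\be
\label{comm}
T_jf(T_a)=\sum_{m<k}\frac{(-1)^m}{m!}f^{(m)}(T_a)\,T_{\ad_a^m(j)}+O(\hbar^k),
\ee
because $\ad_a^m(j)\in h^m\calA$. The induction hypothesis applies to each term with
$m\ge1$.
\end{proof}

Let $\hS$ be the $h$-adic completion of $S(M_b)$. It is finitely generated over
$\BQ[[h]]$, since $\hS/h\hS=\calO(M_b)$ is finite-dimensional. By
Lemma~\ref{lem.loc}(a),
\[
\hS=\varprojlim\ \calA/(I+I'+J^k).
\]

Let $Q$ be the minimal polynomial of $\lambda$ in $\calO(M_b)$, and let $Z$ be a set
of its roots. Choose a polynomial $p_{Z,k}$ which, modulo $Q^k$, is $1$ at the roots
in $Z$ and $0$ at the others. For $1\le m\le k$, its $m$-th derivative is divisible by
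$Q^{k-m}$. So the polynomial version of~\eqref{comm} shows that $p_{Z,k}(\lambda)$ is a
central idempotent of $\calA/J^k$. Left multiplication by these elements defines an
idempotent $\Pi_Z$ on the complexification of $\hS$. It is defined over $\BQ$ if $Z$ is
Galois stable.

For generic $\s$, let $\Pi_\s$ correspond to $Z=\{\lambda(\s)\}$, and let $\Pi$ be the
sum of all the $\Pi_\s$. Then $\Pi$ is defined over $\BQ$.

Since $\ell(t)=O(1)$ for every $t$, the map $\ell$ extends to a $\BQ[[h]]$-linear map
$\hS\to\calK$. The Taylor expansion of $\vphi$ at $A=-1$ likewise extends to
$\widehat\vphi:\hS\to\BQ[[h]]$. The series $\widehat\vphi(\emptyset)$ has constant term
$1$.

\begin{lemma}
\label{lem.oht}
Taylor expansion at $A=-1$ is injective on $\widehat{\BZ[q]}\otimes R$. Moreover
$\widehat\vphi(\Pi\lambda^m)=0$ for all $m$.
\end{lemma}

\begin{proof}
The Habiro ring embeds in $\BZ[[q-1]]$ by~\cite{Ha}. This ring is normal, and neither
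$q$ nor $-q$ is a square in it. So $z^4-q$ is irreducible over its fraction field,
which proves the first claim.

The polynomials that define $\Pi$ are divisible by arbitrarily high powers of
$\lambda+2$. So it suffices to show that $\widehat\vphi((\lambda+2)^k)\to0$. The
surgery formula~\cite[Thm.~2.4]{GL} writes $\vphi(\lambda^m)$ as a series which
converges $h$-adically, uniformly in $m$. Each term is a fixed $\BQ(A)$-combination of
Kauffman brackets $\la\lambda^m\cup L\ra$ in $S^3$, where the links $L$ are cables of
the surgery link. Apply Lemma~\ref{lem.loc}(a) to a splitting of $S^3$ adapted to the
knot $\lambda$. There $\lambda+2\in J$, so $\la(\lambda+2)^{2k}\cup L\ra$ is divisible
by $h^k$.
\end{proof}

\subsection{Stationary phase}

A generic character $\s$ with $|y|=1$ determines a point on a unique arc $\a$, and we
write $\s\in\a$. At that point $\xi_\a(\eta)+b\eta=2\pi m$ for an integer $m$. Put
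\be
\label{theta}
\theta_\s=\tfrac12b\eta^2+S_\a(\eta)-2\pi m\eta .
\ee

\begin{proposition}
\label{prop.sp}
There are $c_\a\in\calK$, independent of $b$, with the following property. Let $b$ be
large, $\s$ generic and $g$ a polynomial. If $|y|\ne1$, then $\ell(\Pi_\s g(\lambda))=0$.
If $\s\in\a$, then
\[
\ell(\Pi_\s g(\lambda))=c_\a\,e^{i\theta_\s/\hbar}\,\Phi_\s(g).
\]
Here $\Phi_\s(g)\in\BC[[\hbar]]$ is linear in $g$ and has constant term
$\gamma_\s\,g(\lambda(\s))$, with $\gamma_\s\ne0$.
\end{proposition}

\begin{proof}
Put $u=u_\emptyset$, and lift $D$ and $F$ to peripheral skeins. By~\eqref{DF}, each
$t\in S(E)$ satisfies
\[
D^Nt=P\cdot\emptyset+ht'
\]
for some $N$, some peripheral $P$ and some $t'\in S(E)$. We iterate this, using (S1)
and $u_{t'}=O(1)$. On $\{D\ne0\}$, this expresses $u_t$ as a pseudodifferential operator
applied to $u$. Also $D^NF\cdot\emptyset\in hS(E)$ for some $N$. So on $\{D\ne0\}$, the
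state $u$ is annihilated by an operator with principal symbol $F$. By (S2), near each
arc
\be
\label{wkb}
u=c_\a\,e^{iS_\a(\eta)/\hbar}\big(a_0(\eta)+a_1(\eta)\hbar+\cdots\big),
\ee
with $a_0$ nowhere zero. Nothing here depends on $b$.

If $|y|=1$, let $f$ be a cutoff equal to $1$ near $\lambda(\s)$, with small support.
Otherwise $\lambda(\s)\notin[-2,2]$, and we take $f=0$. Put $p=p_{\{\lambda(\s)\},2k}$.
On $[-2,2]$, the function $p-f$ is a smooth multiple of $Q^{2k}$. Since $k$ is
arbitrary, Lemma~\ref{lem.loc}(b) gives
\[
\ell(\Pi_\s g(\lambda))=\la(fg)(T_\lambda)v,w\ra\quad\text{in }\calK .
\]
The right side is the sum~\eqref{gauss} for $t=\emptyset$, with the extra factor
$(fg)(-2\cos\eta)$. The Gaussian in~\eqref{gauss} localizes this pairing to a short
segment of $L_b$, which meets $C$ transversally at $\s$. Insert~\eqref{wkb}, and apply
Poisson summation and stationary phase. The critical value is~\eqref{theta}, and
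$\gamma_\s$ is a nonzero multiple of $a_0(\eta)\sin\eta$.
\end{proof}

\subsection{Non-vanishing}

\begin{proposition}
\label{prop.unit}
There is an arc $\a_0$ such that $c_{\a_0}$ is a unit of $\calK$.
\end{proposition}

\begin{proof}
Fix one large $b$ with $t_b=0$, so that $X_{M_b}$ is reduced. By
Kronheimer--Mrowka~\cite{KM}, $M_b$ has an irreducible $\SU(2)$-character $\s$. It is
generic, so its image is infinite. By Proposition~\ref{prop.sp}, it suffices to show
that $\ell(\Pi_\s\emptyset)$ is a unit.

\emph{A chart at $\s$.} By~\cite{DLS}, $\Sigma$ has a pants decomposition
$\{\delta_e\}$ with planar dual graph such that $\s$ is irreducible on each pair of
pants. The admissible colorings $n$ index an orthonormal basis of $\calH_r(\Sigma)$, in
which $T_{\delta_e}=-2\cos\hbar n_e$. The points $\hbar n$ lie in a fixed polytope, and
$\s$ lies over its interior. By Detcherry's theorem~\cite{De1}, over this interior every
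$T_t$ is a difference operator as in Section~\ref{sub.sc}. Its principal symbol is the
trace function of $t$ in action-angle coordinates. These coordinates identify the phase
space with the set of $\SU(2)$-characters of $\Sigma$ that are irreducible on each pair
of pants~\cite{JW}.

\emph{Reduction to the chart.} Put $a=\sum_e(\delta_e-\delta_e(\s))^2$, and let $f$ be
equal to $1$ near $0$, with small support. Then $f(T_a)$ is multiplication by a cutoff
in the interior of the polytope. Put $p=p_{\{\lambda(\s)\},2k}$. We have
$a\,p(\lambda)\in J$, and $p(\lambda)$ is a central idempotent modulo $J^{2k}$. So
$a^{2k}p(\lambda)\in J^{2k}$. Since $1-f(z)$ is a smooth multiple of $z^{2k}$,
Lemma~\ref{lem.loc} gives
\be
\label{chart}
\ell(\Pi_\s\emptyset)=\la f(T_a)\,p(T_\lambda)v,w\ra+O(\hbar^k).
\ee

\emph{The pairing.} In the chart, the characters of $H$ and of $H'_b$ form smooth
Lagrangians, cut out by the symbols of $I$ and $I'$. They meet in finitely many
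characters of $M_b$, and transversally because $X_{M_b}$ is reduced. By (S1), only these
points contribute to~\eqref{chart}. By (S2), $v$ and $w$ are multiples of Lagrangian
states near each of them. Write $v=c\,e$ and $w=c'e'$ near $\s$. By (S3), the point $\s$
contributes
\[
c\,\overline{c'}\,\gamma\,\hbar^me^{i\theta/\hbar}(1+O(\hbar)).
\]
The other points contribute $O(\hbar^{k-N})$, with $N$ independent of $k$. Taking $k$
large, it remains to show that $c$ and $c'$ are units.

Let $g$ be the genus of $\Sigma$. For $t\in\calA$, the number $\la T_tv,v\ra$ tends to
the Haar integral of the trace function of $t$ over $\SU(2)^g$; compare~\cite{MN}.
Indeed, it is the coefficient of the trivial coloring when $t$ is expanded in the graph
basis of $H$. This coefficient is regular at $A=-1$, where the graph basis becomes the
Peter--Weyl basis. Now let $\chi$ be a microlocal cutoff at $\s$. Approximate $f$
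uniformly by polynomials, and the squared modulus of the symbol of $\chi$ by trace
functions. This shows that $\|\chi v\|^2$ tends to the Haar integral of that squared
modulus, which is positive. So $c$ is a unit, and the same argument applies to $c'$.
\end{proof}

\section{The arithmetic of the filling points}

In this section we show that each Galois orbit of generic characters meets each arc
many times, and that the frequencies $\theta_\s$ rarely coincide.

\subsection{Equidistribution}

\begin{proposition}
\label{prop.equi}
Fix an arc $\a$. For large $b$, every generic character of $M_b$ has at least
$|b|^{1/2}$ Galois conjugates on $\a$.
\end{proposition}

\begin{proof}
Take any sequence of non-torsion points of $C\cap L_b$ with $|b|\to\infty$. By (I), we
may conjugate them into the component $C_0$ containing $\a$, which is defined over a
number field $k\subset\BC$. The points are distinct, and $\hgt(y)=O(1/|b|)$.
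Dobrowolski's bound~\cite{Do} says that an algebraic number of degree $d$, other than
zero or a root of unity, has height $\gg d^{-3/2}$. So our points have degree
$\gg|b|^{2/3}$.

On the smooth projective model of $C_0$, pull back the canonically metrized bundle
$\calO(1)$ by $y$. It is ample and semipositive, and the curve has height zero. By the
equidistribution theorem for small points~\cite[Thm.~3.1]{Yu}, the conjugates over $k$
of our points equidistribute. The limit is the normalized pullback by $y$ of Haar
measure on the unit circle. So a positive proportion of the conjugates lie in a fixed
small disc $U\subset C_0$ centered on $\a$.

On $U$, the function $\xi_\a(\eta)$ is holomorphic, and it is real for real $\eta$.
Hence $\operatorname{Im}\xi_\a(\eta)=O(|\operatorname{Im}\eta|)$. On $L_b$ we have
$\operatorname{Im}\xi_\a(\eta)=-b\operatorname{Im}\eta$. So $U\cap L_b\subset\a$ for
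large $b$.
\end{proof}

\subsection{Coincidences of frequencies}

\begin{proposition}
\label{prop.PW}
Fix a finite set $\Omega\subset\BR$. For large $b$, there are $O(|b|^{1/4})$ pairs
$\s\ne\s'$ of generic characters on arcs with
$\theta_\s-\theta_{\s'}\in\Omega+2\pi^2\BZ$.
\end{proposition}

\begin{proof}
Put $\ve=1/b$. On an arc $\a$, write $\xi=\xi_\a(\eta)$ and
\[
\nu=\frac{\eta+\ve\xi}{2\pi},\qquad
G=\frac{\eta^2/2+\ve S_\a(\eta)-2\pi\nu\eta}{2\pi^2},\qquad\text{so that}\quad
dG=-\frac{\eta}{\pi}\,d\nu .
\]
At $\s\in\a$ we have $\nu=m/b$ and $G=\ve\theta_\s/2\pi^2$.

\emph{Counting.} The functions $\xi_\a$ and $S_\a$ have convergent Puiseux expansions at
the ends of their intervals. So they are definable in the o-minimal structure
$\BR_{\rm an}$. Cut each arc at the zeros of $d\nu/d\eta$. The number of pieces is
bounded, and by transversality no generic character is a cut point. For two pieces and
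$\omega\in\Omega$, consider
\[
\Gamma=\big\{(\nu,\ \nu',\ G-G'-\ve\omega/2\pi^2)\big\}\subset\BR^3,
\]
where primes refer to the second piece. This is the graph of an analytic function on a
rectangle. The sets $\Gamma$ are uniformly bounded and belong to one definable family.
Each pair that we wish to count gives a point of some $\Gamma\cap b^{-1}\BZ^3$.

By the Pila--Wilkie theorem for families~\cite{PW}, all but $O(|b|^{1/4})$ of these
points lie on infinite connected semialgebraic subsets of $\Gamma$. Suppose that the
point of $(\s,\s')$ does. Then it is an endpoint of a nonconstant analytic semialgebraic
path in $\Gamma$. We show that $\s=\s'$ if $b$ is large.

\emph{Functional transcendence.} Regard all variables as functions on this path. By
symmetry, assume that $\nu$ is not constant. Then $\nu'$ and $G-G'$ are algebraic over
$\BC(\nu)$. Differentiating, we find that
\be
\label{alg}
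\eta-\eta'\,\frac{d\nu'}{d\nu}\quad\text{is algebraic over }\BC(\nu).
\ee
We use Ax's theorem~\cite{Ax}: if $n$ analytic functions are $\BQ$-linearly independent
modulo constants, then they and their exponentials have transcendence degree at least
$n+1$ over $\BC$.

No component of $C$ is a coset, so $\xi,\eta$ are independent modulo constants. As $x,y$
are algebraically dependent, $\xi,\eta$ are algebraically independent. Hence so are
$\nu,\eta$. By~\eqref{alg}, $\nu'$ is not constant, and $\xi',\eta'$ are algebraic over
$\BC(\xi,\eta)$.

Let $n$ be the rank of $\xi,\eta,\xi',\eta'$ over $\BQ$ modulo constants. Let $d\le2$ be
the transcendence degree of $x,y,x',y'$. Ax's theorem gives $n+1\le2+d$, so $n\le3$. Thus
a nonconstant monomial in $x,y$ is a constant multiple of a monomial in $x',y'$. This
forces $d=1$, and then $n=2$. So
\be
\label{affine}
(\xi',\eta')=g\,(\xi,\eta)+\text{a real constant},\qquad g\in\mathrm{GL}_2(\BQ).
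\ee
Since $\nu'$ is algebraic over $\BC(\nu)$, up to constants we have $\nu'=\beta\nu$ and
$\eta'=\beta'\eta+\beta''\nu$. By~\eqref{alg}, $\beta\beta'=1$. So $\det g=1$, and $g$
preserves the line $\xi+b\eta=0$.

\emph{Symmetries of $C$.} Let $C_1,C_2$ be the components containing the two arcs. By
analytic continuation of~\eqref{affine}, $g$ maps the amoeba
$\{(\log|x|,\log|y|)\}$ of $C_1$ onto that of $C_2$. Only finitely many
$g\in\SL_2(\BR)$ do so. Indeed, the amoeba of a curve which is not a coset has finite
positive area~\cite{PR}, and its finitely many asymptotic rays span the plane. A
finite-index subgroup of its stabilizer is therefore diagonalizable with positive
eigenvalues. A nontrivial matrix of this kind preserves no set of finite positive area.

A non-scalar matrix preserves at most two lines, so $g=\pm1$ for large $b$. Then
$(x',y')=c\cdot(x,y)^{\pm1}$ on the path, and $C_2=c\,C_1$. There are finitely many such
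$c$, since $C_1$ is not a coset. By continuity the relation holds at $(\s,\s')$, so
$c\in L_b$. For large $b$ this forces $c$ to be torsion, and Lemma~\ref{lem.vol} gives
$c=1$. Hence $\s=\s'$.
\end{proof}

\section{The map $\vphi$}

In this section we prove Theorems~\ref{thm.1} and~\ref{thm.2}.

\subsection{The rank and the kernel}

We first eliminate the unknown sequences $c_\a$. Call a vector $e=(e_\a)$ with entries in
$\calE$ a \emph{relation} if $\sum_\a e_\a c_\a=0$.

\begin{lemma}
\label{lem.cramer}
There is a vector $\kappa=(\kappa_\a)$ with entries in $\calE$ and $\kappa_{\a_0}\ne0$
such that $\sum_\a e_\a\kappa_\a=0$ for every relation $e$.
\end{lemma}

\begin{proof}
Choose $k\ge0$ relations with a nonzero $k\times k$ minor $\Delta$, where $k$ is maximal.
Let $N$ be the set of columns of this minor. For $j\notin N$, border the minor by the
column $j$ and by a row $e$. Write the resulting determinant as
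$\sum_\a e_\a\kappa^j_\a$. By maximality, it vanishes for every relation $e$. Cramer's
rule gives
\[
\Delta\,c_\a=\sum_{j\notin N}c_j\,\kappa^j_\a\qquad\text{for all }\a .
\]
By Proposition~\ref{prop.unit}, $\Delta c_{\a_0}\ne0$. So some $\kappa^j$ has
$\kappa^j_{\a_0}\ne0$.
\end{proof}

The vector $\kappa$ does not depend on $b$. Let $n=|X_{M_b}|-t_b-1$ be the number of
generic characters.

\begin{proposition}
\label{prop.main}
For large $b$, the elements $\ell(\Pi\lambda^m)\in\calK$ for $0\le m<n$ are linearly
independent over $\BQ((h))$.
\end{proposition}

\begin{proof}
Suppose that $\ell(\Pi g(\lambda))=0$, where $g\ne0$ is a polynomial of degree less than
$n$ over $\BQ((h))$. After scaling, $g$ has coefficients in $\BQ[[h]]$ and a nonzero
reduction $\bar g$ modulo $h$. Proposition~\ref{prop.sp} and Lemma~\ref{lem.cramer} give
the identity
\be
\label{final}
\sum_\a\kappa_\a\sum_{\s\in\a}e^{i\theta_\s/\hbar}\,\Phi_\s(g)=0\quad\text{in }\calE .
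\ee
Let $\Omega$ represent the differences of the frequencies of the entries of $\kappa$, and
let $\omega_0$ be a frequency of $\kappa_{\a_0}$.

By Propositions~\ref{prop.equi} and~\ref{prop.PW}, each Galois orbit of generic characters
contains some $\s\in\a_0$ such that
\[
\theta_\s-\theta_{\s'}\notin\Omega+2\pi^2\BZ\qquad\text{for all }\s'\ne\s .
\]
The frequency $\theta_\s+\omega_0$ then occurs only once in~\eqref{final}.
By~\eqref{calE}, $\Phi_\s(g)=0$, and so $\bar g(\lambda(\s))=0$. Since $\bar g$ has
rational coefficients, the same holds on the whole orbit. So $\bar g$ has $n$ distinct
roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
Consider $\Psi=(\ell,\widehat\vphi):\hS\to\calK\times\BQ((h))$. By
Proposition~\ref{prop.main} and Lemma~\ref{lem.oht}, the $n+1$ elements
\be
\label{basis}
\emptyset,\qquad \Pi\lambda^m\quad(0\le m<n)
\ee
have images that are linearly independent over $\BQ((h))$. These elements lie in the
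$\BQ[[h]]$-span of the powers of $\lambda$, because submodules of $\hS$ are closed.
By~\eqref{factor}, every $R$-linear relation among the $\vphi(\lambda^m)$ also holds among
the $\Psi(\lambda^m)$. Hence $\rank V_{M_b,\lambda}\ge n+1$, which is~\eqref{rank}.

Now let $t_b=0$. By Lemma~\ref{lem.chars}, $\calO(M_b)$ is reduced of dimension $n+1$. It
is spanned by the elements~\eqref{basis}, and also by $\lambda^0,\dots,\lambda^n$. By
Nakayama's lemma, both families generate $\hS$. Therefore $\Psi$ is injective, and $\hS$
is free with basis $\lambda^0,\dots,\lambda^n$.

If $\vphi(s)=0$, then $\Psi(s)=0$, so $s$ vanishes in $\hS$. Conversely, if $s$ vanishes in
$\hS$, then $\widehat\vphi(s)=0$, so $\vphi(s)=0$ by Lemma~\ref{lem.oht}. This
proves~\eqref{kernel} and the linear independence.
\end{proof}

\subsection{Two-bridge knots}
\label{sub.2b}

Let $K$ be a hyperbolic two-bridge knot of determinant $p$. Then $Y$ is the plane curve
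defined by the Riley polynomial. This is a polynomial over $\BZ$ in $\tr\mu$ and a second
trace $z$, and it is monic of degree $(p-1)/2$ in $z$. At $\tr\mu=0$ its roots are the
distinct real numbers $2\cos(2\pi j/p)$ for $1\le j\le(p-1)/2$; see~\cite{Bur}. So every
component has a smooth real point, and is invariant under complex conjugation. If $p$ is
prime, these roots are conjugate over $\BQ$, and (I) follows.

For Theorem~\ref{thm.2} we must show that the right side of~\eqref{kernel} is torsion. Let
$R_{(h)}$ be the localization of $R$ at the prime $(h)$.

\begin{proposition}
\label{prop.fg}
Let $K$ be a two-bridge knot satisfying \textup{(I)}. For large $b$, the module
$S(M_b)\otimes R_{(h)}$ is finitely generated over $R_{(h)}$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the peripheral curve $\mu\lambda^b$. It acts by a scalar after filling. So
it suffices to show that $S'=S(E)\otimes R_{(h)}$ is finitely generated over
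$R_{(h)}[\gamma]$.

By~\cite[Thm.~2]{Le}, $S(E)$ is free of finite rank over $R[\mu]$. Hence each basis element
is killed by a nonzero peripheral skein. Let $U\in R$ be the product of the coefficients at
the vertices of the Newton polygons of these skeins. For large $b$, no side of these
polygons is parallel to $\gamma$. After inverting $U$, the product-to-sum formula~\cite{FG}
reduces the peripheral action on each basis element to a strip parallel to $\gamma$;
see~\cite{De2} and~\cite[\S2]{Ki2}. Such a strip is finitely generated under multiplication
by $\gamma$. So $S(E)[U^{-1}]$ is finitely generated over $R[U^{-1}][\gamma]$. Let $\rho$ be
its rank, and let $\rho_0$ be the rank of $\calO(E)$ over $\BQ[\gamma]$.

We claim that $\rho\le\rho_0$. Choose a root of unity $\zeta$ of order $2N$, with $N>1$ odd
and $U(\zeta)\ne0$. The specialization $S_\zeta(E)$ at $A=\zeta$ is a module over
$\calO(E)\otimes\BC$, where a peripheral curve acts by its $N$-th Chebyshev
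polynomial~\cite{BW}. This module is finitely generated. Let $n_i$ be its generic rank on
the component $X_i$ of $X_E$, and let $d_i(\delta)$ be the degree of $\tr\delta$ on $X_i$.
All components, including the abelian one, are generically reduced. So
\be
\label{ranks}
N\cdot\rank_{\BC[\delta]}S_\zeta(E)=\sum_in_i\,d_i(\delta)\qquad(\delta=\mu,\gamma).
\ee

Each $X_i$ contains infinitely many non-central characters of Dehn fillings with finite
character variety. The skein module of such a filling at $\zeta$ has nonzero localization
at these characters; see~\cite{FFK} and~\cite[\S3]{Ki2}. Hence $n_i>0$. The skein algebra
of the torus at $\zeta$ is generically Azumaya of degree $N$, so $n_i\ge N$. For
$\delta=\mu$, freeness shows that the left side of~\eqref{ranks} is $N\sum_id_i(\mu)$. Thus
every $n_i$ equals $N$. Taking $\delta=\gamma$ gives
$\rho\le\rank_{\BC[\gamma]}S_\zeta(E)=\rho_0$, as claimed.

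Choose $\rho_0$ skeins whose images in $\calO(E)$ are independent over $\BQ[\gamma]$. They
span a free $R_{(h)}[\gamma]$-submodule $S''\subset S'$, and $S'/S''$ has no $h$-torsion. By
the claim, $(S'/S'')[h^{-1}]$ is a finitely generated torsion module over
$\BQ(A)[\gamma]$. So $\Delta S'\subset S''$ for some $\Delta\in R_{(h)}[\gamma]$ not
divisible by $h$.

The ring $\calO(E)$ is free over $\BQ[\mu]$ and generically reduced, hence reduced. Also
$\gamma$ is nonconstant on each component. So $\Delta$ acts injectively on $S'/hS'$, and
therefore on the free $R_{(h)}[\mu]$-module $S'$. Thus $S'$ embeds in $S''$, and it is
finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
The module $S(M_b)\otimes R_{(h)}$ is finitely generated, and its completion $\hS$ is free
of rank $|X_{M_b}|$. So it is itself free of that rank, and it embeds in $\hS$.
By~\eqref{kernel}, $\ker\vphi$ is torsion. Together with~\eqref{rank}, this gives the
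equality of the ranks. The figure-eight knot is treated next.
\end{proof}

\subsection{An example}

The figure-eight knot has determinant $5$, so it satisfies (I). Its curve $C$ is
\[
y+y^{-1}=z^2-z-4,\qquad z=x^2+x^{-2}.
\]
At a torsion point, all conjugates of $z$ and of $z^2-z-4$ lie in $[-2,2]$. So either
$z=2$, or all conjugates of $z$ lie in $[-2,-1]$. In the second case, the algebraic integer
$(z+1)(z+2)$ has norm of absolute value less than $1$, so it vanishes. Thus
$z\in\{2,-1,-2\}$ and $y=\pm1$. Hence $t_b=0$ for every large $b$.

Substituting $x=y^{-b}$ gives an equation with $8|b|$ nonzero roots. The value $y=-1$ is a
double root, and $y=1$ is not a root. So there are $4|b|-1$ generic characters, and
$|X_{M_b}|=4|b|$. For all large $b$, the map $\vphi$ is therefore an isomorphism from
$S(M_b)\otimes\BQ(A)$ onto the $\BQ(A)$-vector space with basis
\[
\vphi(\emptyset),\ \vphi(\lambda),\ \dots,\ \vphi(\lambda^{4|b|-1}).
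\]
At $b=-2$, the formula $4|b|$ agrees with the rank $8$ found by Wheeler.

\end{document}
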